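# A polyhedron with eight convex faces and no net

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a star-shaped polyhedron with 7 vertices and 8 convex faces that cannot be cut along edges and unfolded in one piece without overlap. We also construct one with 7 vertices and 10 triangular faces. The smallest previous examples had 13 convex faces and 36 triangular faces, respectively. Examples exist for every larger size, and the number of vertices is within one of the minimum. We also give triangulated polyhedra with $F$ faces whose edge unfoldings all have at least $(F-20)/6$ pieces. The previous bound was $F/18$.

## 1. Introduction

Unless stated otherwise, a *polyhedron* is a topological sphere embedded in $\mathbb R^3$ and made of finitely many strictly convex polygons. Any two faces are disjoint or meet in a common vertex or edge, and no two adjacent faces are coplanar.

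An *edge unfolding* cuts some edges and lays each resulting piece flat, so that the faces of a piece have pairwise disjoint interiors. A *net* is an edge unfolding with one piece. We allow boundaries to touch, which only strengthens our negative results.

### Previous results

Whether every convex polyhedron has a net is a well-known open problem. For nonconvex polyhedra the following is known.

- Bern, Demaine, Eppstein, Kuo, Mantler and Snoeyink [2] constructed two polyhedra with no net, one with 24 convex faces and one with 36 triangular faces. Tarasov [6] independently found an example with convex faces.
- Grünbaum [5] reduced the size to 13 convex faces and 13 vertices, and conjectured that 13 faces is the minimum.
- Akitaya, Demaine, Eppstein, Tachi and Uehara [1] found examples with 6 faces or with 6 vertices in the larger class where nonconvex faces are allowed.
- Demaine, Demaine and Eppstein [3] gave examples with 36 triangles that are acute, or stacked. They also gave such families with $F$ triangles that require $F/18$ pieces.

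To my knowledge, 13 convex faces, 36 triangles and $F/18$ pieces are the best bounds in the literature.

### New results

**Theorem 1.** Let
$$u=(0,0,0),\qquad v=(12,0,0),\qquad b=(-24,24,-12),\qquad w=(6,1,-1).$$

**(a)** With $a=(0,7000,-4000)$, $c=(6,0,8000)$ and $d=(6,0,-8000)$, the eight convex polygons
$$ucvd,\quad ubaw,\quad ubc,\quad vbc,\quad uwd,\quad vwd,\quad vba,\quad vwa$$
form a polyhedron with no net.

**(b)** With $a=(1,7000,-4000)$, $c=(6,-1,8000)$ and $d=(6,-1,-8000)$, the ten triangles joining $u$ and $v$ to the sides of the pentagon $cbawd$ form a polyhedron with no net.

**(c)** For every $F\ge 8$ there is a polyhedron with $F$ convex faces and no net. For every $n\ge7$ there is a triangulated polyhedron with $n$ vertices and no net.

All these polyhedra bound star-shaped solids.

**Theorem 2.** For every $g\ge1$ there is a triangulated polyhedron with $F=6g+2$ faces such that every edge unfolding has at least $g-3=(F-20)/6$ pieces.

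| | Previous | Here |
|---|---|---|
| Faces, all convex | 13 | **8** |
| Vertices, all faces convex | 13 | **7** |
| Faces, all triangles | 36 | **10** |
| Vertices, all faces triangles | 20 | **7** |
| Pieces forced by $F$ triangles | $F/18$ | $\mathbf{F/6-O(1)}$ |

Every polyhedron with at most five vertices has a net (compare [1]; Section 7 gives a short proof for completeness). So six is the only number of vertices left undecided. I do not prove that 8 convex faces or 10 triangles is optimal.

The examples in [2, 3, 5, 6] place several copies of a spiked gadget on a convex polyhedron. We borrow two ideas from those papers: a vertex of negative curvature needs two cuts, and a long thin face can overlap a face with which it shares no vertex. Our obstruction has a single cycle of negatively curved vertices and three distant vertices. Counting edges nearly determines the cuts, and each remaining choice drives one long face through another.

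## 2. Two standard facts

The following facts (see [2, 4]) also hold when adjacent faces are allowed to be coplanar.

**Fact A.** Suppose that consecutive faces around a vertex are joined along uncut edges, and that their angles at the vertex sum to more than $360^\circ$. Then they overlap when laid flat. In particular, a vertex of total angle greater than $360^\circ$ meets at least two cut edges in any edge unfolding.

**Fact B.** If there is a net, then there is one whose cut edges form a spanning tree of the vertex-edge graph.

For Fact B, keep a spanning tree of the dual graph among the uncut edges and cut all the others. The layout does not change, and by planar duality the cut edges now form a spanning tree.

## 3. The construction

Write coordinates as $(X,Y,Z)$, and let $u,v,b,w$ be as in Theorem 1. Call $u$ and $v$ the *poles*.

Fix $k\ge1$. If $k=1$, put $w_1=w$; this is the only case needed for parts (a) and (b). If $k\ge2$, choose $w_1$ in the interior of the segment $uw$ and $w_k$ in the interior of $wv$. Then choose $w_2,\dots,w_{k-1}$ in the triangle $w_1ww_k$ so that
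$$W=uw_1\cdots w_kv$$
is a strictly convex polygon. For $k=1$, $W$ is the triangle $uwv$.

Define two paths and a cycle:
$$\Gamma_c=(u,b,v),\qquad \Gamma_d=(u,w_1,\dots,w_k,v),\qquad C=\Gamma_c\cup\Gamma_d .$$
For $\xi,\eta\in\{0,1\}$ and $L\ge1000$, put
$$a=(\xi,7L,-4L),\qquad c=(6,-\eta,8L),\qquad d=(6,-\eta,-8L).$$
Let $S$ consist of the following triangles:

- those joining $a$ to the edges of $C$;
- those joining $c$ to the edges of $\Gamma_c$;
- those joining $d$ to the edges of $\Gamma_d$;
- $cdu$ and $cdv$.

The triangles at $a$ form a disk bounded by $C$, and so do the remaining triangles. Thus $S$ is combinatorially a sphere, with $k+6$ vertices and $2k+8$ triangles. The cycle $C$ has no chord, and $cd$ is the only edge with no endpoint on $C$.

### Directions of the long edges

Put
$$e_a=(0,7,-4)/\sqrt{65},\qquad e_c=(0,0,1),\qquad e_d=(0,0,-1).$$
Let $x$ be a vertex of $C$ and let $f\in\{a,c,d\}$. The vector $f-x$ is a positive multiple of $e_f$ of length at least $8L$, plus a vector of length less than $41$. The longest such error vector is $(30,-25,12)$. Hence
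$$\angle(f-x,\;e_f)\le\varepsilon:=\arcsin\frac{41}{8L}<0.3^\circ. \tag{1}$$

**Lemma 3.** The sphere $S$ is embedded and bounds a star-shaped solid. Two adjacent triangles of $S$ are coplanar only in the following cases.

- If $\eta=0$, then $cdu$ and $cdv$ form the rhombus $ucvd$.
- If $\xi=0$, then $aub$ and $auw_1$ form the strictly convex quadrilateral $ubaw_1$.

*Proof.* The line $uv$ is the $X$-axis. Projection along it sends $c,b,a,W,d$ into the rays with directions
$$(-\eta,8L),\quad(2,-1),\quad(7,-4),\quad(1,-1),\quad(-\eta,-8L).$$
These rays are distinct and in clockwise order, so they divide space into five wedges around the axis. Each wedge has angle less than $180^\circ$, except that the wedge from $d$ to $c$ is a half-space when $\eta=0$. The wedges contain, in order, the convex sets
$$\operatorname{conv}(u,v,c,b),\quad \operatorname{conv}(u,v,b,a),\quad \operatorname{conv}(W,a),\quad \operatorname{conv}(W,d),\quad \operatorname{conv}(u,v,d,c).$$

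Cyclically consecutive sets meet exactly in the polygons $uvb$, $uva$, $W$, $uvd$ and $uvc$. Nonconsecutive sets meet exactly in the segment $uv$. The remaining faces of these sets are the triangles of $S$. When $\eta=0$, the last set is the flat rhombus $uvc\cup uvd=cdu\cup cdv$. So in all cases $S$ is embedded and bounds the union of the five sets. Each set contains the midpoint of $uv$, so the union is star-shaped.

We now check each edge for coplanarity.

*Edges $cb$, $ab$, $aw_i$, $dw_i$, and $cd$ when $\eta=1$.* The two incident triangles are distinct faces of one three-dimensional convex set in the list. They are not coplanar.

*Edges from a pole to $c$ or $d$.* The planes $cdu$ and $cdv$ are $\eta X+6Y=0$ and $\eta(12-X)+6Y=0$. Neither contains $b$ or any $w_i$.

*Edges of $C$.* Let $e$ be the unit direction of an edge of $\Gamma_f$, where $f\in\{c,d\}$. Its first coordinate has absolute value at least $2/3$, so
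$$|\det(e,e_a,e_f)|\ge \frac23\cdot\frac7{\sqrt{65}}>\frac12 .$$
Replace $e_a,e_f$ by the unit directions from an endpoint of the edge to $a,f$. By (1), the determinant changes by less than $0.02$, so it remains nonzero.

*The edge $va$.* The plane $vbw_k$ is $X-3Y-9Z=12$. It does not contain $a$.

*The edge $ua$.* The plane $ubw_1$ is $X+8Y+14Z=0$. It contains $a$ exactly when $\xi=0$. In that case $a=(L/4)b+Lw$, which is a combination of $b$ and $w_1$ with positive coefficients of sum greater than 1. Since $u$ is the origin, $ubaw_1$ is strictly convex. ∎

Let $P$ be the polyhedron obtained from $S$ by merging the coplanar pairs. It has
$$k+6\ \text{ vertices and }\ 2k+6+\xi+\eta\ \text{ faces}. \tag{2}$$
A net of $P$ gives a net of $S$ in which the added diagonals are uncut. It therefore suffices to show that $S$ has no net.

## 4. Three rules that every net must obey

### The face angles

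Orient $\Gamma_c$ and $\Gamma_d$ from $u$ to $v$. For a directed edge $e$ of $\Gamma_f$, put
$$\alpha(e)=\angle(e,e_a),\qquad \beta(e)=\angle(e,e_f),\qquad \sigma(e)=\alpha(e)+\beta(e).$$
By (1), the two triangles on $e$ have angles within $\varepsilon$ of $\alpha(e)$ and $\beta(e)$ at the tail of $e$. At the head, their angles are within $\varepsilon$ of $180^\circ-\alpha(e)$ and $180^\circ-\beta(e)$. Reversing $e$ replaces $\alpha$ and $\beta$ by their supplements, and $\sigma$ by $360^\circ-\sigma$.

The following table gives all the numerical data needed. Angles are rounded to the nearest $0.1^\circ$.

| Edge | Direction | $\cos\alpha$ | $\cos\beta$ | $\alpha$ | $\beta$ | $\sigma$ |
|---|---|---|---|---|---|---|
| $ub$ | $(-2,2,-1)$ | $6/\sqrt{65}$ | $-1/3$ | 41.9° | 109.5° | 151.4° |
| $bv$ | $(3,-2,1)$ | $-18/\sqrt{910}$ | $1/\sqrt{14}$ | 126.6° | 74.5° | 201.1° |
| $uw_1$ | $(6,1,-1)$ | $11/\sqrt{2470}$ | $1/\sqrt{38}$ | 77.2° | 80.7° | 157.9° |
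| $w_kv$ | $(6,-1,1)$ | $-11/\sqrt{2470}$ | $-1/\sqrt{38}$ | 102.8° | 99.3° | 202.1° |

The edges of $\Gamma_d$ have unit directions
$$\cos\varphi\,(1,0,0)+\sin\varphi\,(0,1,-1)/\sqrt2,\qquad |\varphi|<90^\circ.$$
Since $W$ is strictly convex, $\varphi$ strictly decreases along the path. We have $\cos\alpha=11\sin\varphi/\sqrt{130}$ and $\cos\beta=\sin\varphi/\sqrt2$. So $\alpha$, $\beta$ and $\sigma$ strictly increase along $\Gamma_d$.

Now fix $L\ge1000$ so large that
$$(2k+3)\varepsilon\le2^\circ
\qquad\text{and}\qquad
\sigma(e')-\sigma(e)>4\varepsilon \tag{3}$$
whenever $e'$ immediately follows $e$ on $\Gamma_c$ or $\Gamma_d$. **For $k=1$, the value $L=1000$ satisfies (3)**, by (1) and the table.

### The rules

For a pole $x$ and $f\in\{c,d\}$, let $x_f$ be the neighbor of $x$ on $\Gamma_f$. Thus $u_c=v_c=b$, $u_d=w_1$ and $v_d=w_k$.

**Lemma 4.** Every net of $S$ obeys the following rules, for each pole $x$ and each $f\in\{c,d\}$.

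1. Every vertex of $C$ meets at least two cut edges.
2. At least one of $xc$ and $xd$ is cut. The set of cut edges at $x$ is not exactly $\{xf,\;xx_f\}$.
3. If $xx_f$ is uncut, then a cut edge joins $f$ to a vertex of $\Gamma_f$ other than $x$.

*Proof of Rules 1 and 2.* Consider an interior vertex of $\Gamma_c$ or $\Gamma_d$, with incoming edge $e$ and outgoing edge $e'$. Its total angle is at least
$$360^\circ-\sigma(e)+\sigma(e')-4\varepsilon,$$
which exceeds $360^\circ$ by (3).

The neighbors of a pole $x$, in cyclic order, are $a,b,c,d,x_d$. The five face angles at $x$ are approximately as follows.

| Pole | $\angle axb$ | $\angle bxc$ | $\angle cxd$ | $\angle dxx_d$ | $\angle x_dxa$ |
|---|---|---|---|---|---|
| $u$ | 41.9° | 109.5° | 180° | 80.7° | 77.2° |
| $v$ | 53.4° | 105.5° | 180° | 80.7° | 77.2° |

Apart from rounding, the error is at most $2\varepsilon$ in the middle column and at most $\varepsilon$ in the others. So any sum of entries in a row is correct to within $3^\circ$. At either pole:

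- the three middle entries sum to more than $366^\circ$;
- the four entries other than $\angle bxc$ sum to more than $379^\circ$;
- the four entries other than $\angle dxx_d$ sum to more than $408^\circ$.

The three true sums therefore exceed $360^\circ$, and Fact A gives Rule 2. In particular, the poles also have total angle greater than $360^\circ$. Fact A now gives Rule 1.

*Proof of Rule 3.* List the vertices of $\Gamma_f$ as $z_0,\dots,z_m$, starting at the other pole and ending at $z_m=x$. Then $m\le k+1$ and $z_{m-1}=x_f$.

Suppose the rule fails. Then $fz_0,\dots,fz_{m-1}$ and $z_{m-1}z_m$ are all uncut, so the net contains the strip of triangles
$$cdz_0,\quad fz_0z_1,\quad\dots,\quad fz_{m-1}z_m,\quad az_{m-1}z_m .$$
We show that the first and last triangles overlap.

Place the strip in the plane with $cd$ on the vertical axis, the midpoint of $cd$ at the origin, $f$ on top, and $z_0$ on the right. Then $c$ and $d$ are at distance $8L$ from the origin, and $z_0$ is at distance $\sqrt{36+\eta^2}<7$. Define the *bearing* of a vector to be its angle measured clockwise from the upward vertical.

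By (1), the angle at $f$ is at most $\varepsilon$ in the first triangle, and at most $2\varepsilon$ in each triangle $fz_iz_{i+1}$. So the bearing of $z_i\to f$ is within $(2i+1)\varepsilon$ of $0$.

Consecutive triangles lie on opposite sides of their common edge. Hence $z_{i+1}$ lies on the clockwise side of the ray $z_i\to f$, and the bearing of $z_i\to z_{i+1}$ is within $(2i+2)\varepsilon$ of $\beta(z_iz_{i+1})$. Every value of $\beta$, in either orientation, lies in $[70^\circ,110^\circ]$. The path $z_0,z_1,\dots$ therefore moves to the right at every step.

Moreover, $|ub|=36$, $|vb|=12\sqrt{14}<45$, and $\Gamma_d$ has length at most $2\sqrt{38}<13$. So $z_{m-1}$ lies strictly to the right of the vertical axis, at distance less than $52$ from the origin.

The vertices $a$ and $f$ lie on opposite sides of the line $z_{m-1}z_m$. Thus the bearing of $z_{m-1}\to a$ is within $(2m+1)\varepsilon\le2^\circ$ of $\sigma(z_{m-1}z_m)$. For the four choices of $x$ and $f$, the first table gives this value as
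$$201.1^\circ,\qquad 202.1^\circ,\qquad 360^\circ-151.4^\circ,\qquad 360^\circ-157.9^\circ .$$
In every case the bearing lies in $[199^\circ,211^\circ]$, so the ray from $z_{m-1}$ toward $a$ points down and to the left.

This ray crosses the vertical axis after a distance less than $52/\sin19^\circ<160$, at a point within $212$ of the origin. The edge $z_{m-1}a$ has length greater than $8L-41$. The edges $z_{m-1}a$ and $cd$ therefore cross transversally at a point interior to both.

Near that point, each of the triangles $az_{m-1}z_m$ and $cdz_0$ contains a half-disk centered there. The two half-disks have different diameters, so their interiors meet. This contradicts the definition of a net. ∎

## 5. Proof of Theorem 1

Suppose that $S$ has a net. By Fact B, we may assume that its cut edges form a spanning tree $T$, which has $k+5$ edges. All degrees below are degrees in $T$.

The cycle $C$ has $k+3$ vertices and $k+3$ edges. Let $\mu$ be the number of its uncut edges. Then $\mu\ge1$, because $T$ has no cycle. Let $j=1$ if $cd$ is cut, and $j=0$ otherwise.

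Call a cut edge between $C$ and $\{a,c,d\}$ a *spoke*. The number of spokes is
$$(k+5)-(k+3-\mu)-j=\mu+2-j. \tag{4}$$
Consequently
$$\sum_{z\in C}(\deg z-2)=2(k+3-\mu)+(\mu+2-j)-2(k+3)=2-\mu-j. \tag{5}$$
By Rule 1, every term on the left is nonnegative. So $\mu\in\{1,2\}$.

We use two observations about a pole $x$.

**(i)** If both edges of $C$ at $x$ are cut, then $\deg x\ge3$. This follows from Rule 2.

**(ii)** Suppose that $\deg x=2$ and that exactly one edge of $C$ at $x$, say $xx_f$, is uncut. Then $xf$ is cut, and $f$ meets at least two spokes.

To prove (ii), write $\{f,f'\}=\{c,d\}$. By Rule 2, the cut edges at $x$ are $xx_{f'}$ and one of $xf,xf'$, and the choice $xf'$ is excluded. So $xf$ is cut. Rule 3 gives a second spoke at $f$.

**Case $\mu=1$.** No edge of $C$ contains both poles. By (i), some pole therefore has degree at least 3. By (5), $j=0$ and the other pole $x$ has degree 2. By (i) again, the uncut edge of $C$ is incident to $x$.

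Now (ii) shows that one of $c,d$ meets at least two spokes. The other meets at least one, because $T$ is spanning and $cd$ is uncut. The vertex $a$ also meets a spoke. This gives at least four spokes, but (4) says there are three.

**Case $\mu=2$.** By (5), $j=0$ and both poles have degree 2. By (i), each pole meets an uncut edge of $C$, and so each meets exactly one. Write these edges as $uu_f$ and $vv_h$, with $f,h\in\{c,d\}$. By (ii), $uf$ and $vh$ are cut.

If $f=h$, then both uncut edges of $C$ lie on $\Gamma_f$, so the other path from $u$ to $v$ in $C$ is entirely cut. Together with $uf$ and $vf$, it forms a cycle in $T$, which is impossible.

If $f\ne h$, then by (ii) each of $c,d$ meets at least two spokes, and $a$ meets at least one. This gives at least five spokes, but (4) says there are four.

Both cases are impossible. So $S$ has no net, and neither does $P$.

For (a), take $k=1$, $L=1000$ and $\xi=\eta=0$. For (b), take $k=1$, $L=1000$ and $\xi=\eta=1$. For (c), the face count in (2) takes every value $F\ge8$. When $\xi=\eta=1$, the polyhedron is triangulated, and its vertex count $k+6$ takes every value $n\ge7$. Star-shapedness was proved in Lemma 3. ∎

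The surface $S$ has finitely many spanning trees, and each produces an overlap of interiors. So the example in (b) still has no net after any sufficiently small perturbation of its vertices.

## 6. Proof of Theorem 2

We build a bipyramid in which the configurations behind Rules 1 and 2 occur many times, on disjoint sets of edges.

**A planar polygon.** Let $o$ be the origin of the plane $Z=0$. For $1\le i\le g$, let $\theta_i=6^{\,i-g}$ degrees, so that $\theta_i\le1^\circ$ and $\theta_{i+1}=6\theta_i$.

Choose points $q_1,r_1,q_2,r_2,\dots,q_g,r_g$ in this order, with positive and strictly increasing $X$-coordinates, as follows.

- The point $q_i$ has polar angle $-(-1)^i\theta_i$.
- The point $r_i$ has polar angle $(-1)^i(90^\circ-3\theta_i)$, and is so far out that $\angle oq_ir_i>90^\circ+\theta_i$.

The last condition can be met because $\angle oq_ir_i\to90^\circ+2\theta_i$ as $r_i$ recedes along its ray.

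Next put $p_i=(X_i,(-1)^iH)$. Here $X_i$ is fixed strictly between the $X$-coordinates of $r_{i-1}$ and $q_i$, where $r_0=o$. As $H\to\infty$,
$$\angle oq_ip_i\to90^\circ-\theta_i,\qquad
\angle r_iop_{i+1}\to180^\circ-3\theta_i,\qquad
\angle p_{i+1}oq_{i+1}\to90^\circ+6\theta_i .$$
Also $\angle q_ior_i=90^\circ-2\theta_i$. So for large $H$,
$$\angle oq_ip_i+\angle oq_ir_i>180^\circ\qquad(1\le i\le g), \tag{6}$$
$$\angle q_ior_i+\angle r_iop_{i+1}+\angle p_{i+1}oq_{i+1}>360^\circ\qquad(1\le i<g). \tag{7}$$

The path $p_1q_1r_1\cdots p_gq_gr_g$ is strictly $X$-monotone. Join its two ends to one further vertex, with intermediate $X$-coordinate and sufficiently far above the path. This gives a simple polygon with $3g+1$ vertices.

**The bipyramid.** Join every side of the polygon to the two poles $(0,0,\pm t)$, where $t>0$. The two cones lie in opposite half-spaces, so they form an embedded sphere. It has $F=6g+2$ triangles and $9g+3$ edges.

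As $t\to0$, the face angles tend to the corresponding planar angles with $o$ in place of the pole. For small $t$, (6) and (7) therefore give the following.

- Each $q_i$ has total angle greater than $360^\circ$.
- At each pole $x$ and for each $i<g$, the three consecutive triangles $xq_ir_i$, $xr_ip_{i+1}$, $xp_{i+1}q_{i+1}$ have angle sum greater than $360^\circ$.

A small generic perturbation preserves these inequalities and the embedding, and ensures that no adjacent faces are coplanar.

**Counting pieces.** By Fact A, every edge unfolding cuts at least two edges at each $q_i$. It also cuts at least one edge from each of the $2(g-1)$ pairs $\{xr_i,\,xp_{i+1}\}$. All these sets of edges are pairwise disjoint, so at least $4g-2$ edges are cut.

At most $(9g+3)-(4g-2)=5g+5$ edges remain uncut. Starting from separate faces, gluing one edge reduces the number of pieces by at most one. So there are at least
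$$(6g+2)-(5g+5)=g-3$$
pieces. ∎

## 7. Five vertices do not suffice

**Proposition 5.** Every polyhedron with at most five vertices has a net.

*Proof.* The graph of a polyhedron with convex faces is planar and 3-connected [2]. So the polyhedron is a tetrahedron, a pyramid over a convex quadrilateral, or a possibly nonconvex triangular bipyramid. Convex pyramids have nets [4], which settles the first two cases.

Consider a bipyramid with equator $xyz$, and let $p$ be one of its apexes. The three face angles at $p$ satisfy the triangle inequality, and their sum $\theta$ is less than $360^\circ$. So cutting any one edge at $p$ lays the three triangles at $p$ flat without overlap.

Call an equator edge *good* for $p$ if one of these layouts lies in a closed half-plane bounded by the line of that edge. We show that at least two edges are good for $p$. Then some edge is good for both apexes, and gluing the two layouts along it gives a net.

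Let $s_x=\angle pxy+\angle pxz$, and define $s_y,s_z$ similarly. Then $s_x+s_y+s_z=540^\circ-\theta$. The edge $xy$ is good in either of the following situations.

**(I)** $s_x,s_y\le180^\circ$. Cut $pz$. Both copies of $z$ lie on the same side of the line $xy$ as $p$.

**(II)** $s_y\le180^\circ$ and $90^\circ\le\psi+\theta/2\le270^\circ$, where $\psi=\angle pxy$. Cut $px$. The vertex $z$ lies on the same side of the line $xy$ as $p$. The signed distance of the second copy of $x$ from that line, measured toward $p$, is
$$|px|\bigl(\sin\psi-\sin(\psi+\theta)\bigr)=-2|px|\cos(\psi+\theta/2)\sin(\theta/2)\ge0 .$$

First suppose that $\theta\le180^\circ$. Let $y$ be an equator vertex farthest from $p$. Both angles in $s_y$ are acute. Also $\angle pxy\ge(180^\circ-\angle xpy)/2>90^\circ-\theta/2$. So (II) applies to $xy$, and in the same way to $zy$.

Now suppose that $\theta>180^\circ$. Then at most one of $s_x,s_y,s_z$ exceeds $180^\circ$. If none does, (I) applies to all three edges. Otherwise, say $s_x>180^\circ$. Then $yz$ is good by (I).

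Label $y,z$ so that $\psi=\angle pxy\le\psi'=\angle pxz$. Then $\psi'>90^\circ$. The triangle inequality at $p$ gives
$$\theta/2\le\angle xpy+\angle xpz<360^\circ-\psi-\psi'.$$
Hence $90^\circ<\psi+\theta/2<270^\circ$, and $xy$ is good by (II). ∎

By Theorem 1 and Proposition 5, the least number of vertices of a polyhedron with convex faces and no net is 6 or 7. The least number of faces of a triangulated polyhedron with no net is 8 or 10. It remains open whether six vertices, or fewer than eight convex faces, can suffice.
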